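\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\z}{\mathfrak z}
\newcommand{\kl}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Theta blocks of arbitrary $q$-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gritsenko lift of a pure theta block of positive weight and $q$-order $1$ is known to be a Borcherds product. We remove the hypothesis on the $q$-order. We show that all pure theta blocks of positive integral weight and $q$-order $v$ have an additive lift with a Borcherds product expansion if and only if $v\in\{1,\frac34,\frac23,\frac12,\frac5{12},\frac13,\frac14,\frac16\}$. The standard Gritsenko lift with character is a Borcherds product exactly when $1/v$ is an integer. As a corollary, exactly $17$ root systems give rise to such an identity.
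\end{abstract}

\maketitle

\section{Introduction}
Theta blocks were introduced by Gritsenko, Skoruppa and Zagier \cite{GSZ} as a source of Jacobi forms of small weight. They are built from the functions
\[
\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad
\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}),
\]
where $q=e(\tau)$, $\zeta=e(z)$ and $e(z)=e^{2\pi iz}$. Let $L\neq0$ be a positive definite integral lattice and let $\ell_1,\dots,\ell_N\in L^\vee$ be non-zero vectors with $\sum_j(\ell_j,\z)^2=(\z,\z)$. The pure theta block
\[
\Theta(\tau,\z)=\eta(\tau)^{D-3N}\prod_{j=1}^N\vartheta(\tau,(\ell_j,\z))
\]
has index $L$, weight $k=D/2-N$ and $q$-order $v=D/24$. We always assume that $k$ is a positive integer. For example, a root system $R$ of even rank defines a theta block $\vartheta_R$ of weight $\rk(R)/2$ with one factor $\vartheta$ for each positive root.

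Gritsenko, Poor and Yuen \cite{GPY} conjectured, for holomorphic Jacobi forms in one variable, that the Gritsenko lift $G(\Theta)$ is a Borcherds product whenever $v=1$. Dittmann and Wang \cite{DW} proved this identity for the eight blocks $\vartheta_R$ of $q$-order $1$. Wang and Williams \cite{WW} then proved it for every pure theta block of $q$-order $1$.

In this paper we study the same question for all $q$-orders. Let $Q$ be the denominator of $v$. Then $\Theta$ has a character of order $Q$, and the index raising operators $T_-(m)$ are defined for $m$ coprime to $Q$. There is one additive lift for each class in $(\Z/Q\Z)^*$ (see \cite{GN,CG}), and we allow linear combinations of them. For a function $\eps\colon(\Z/Q\Z)^*\to\C$ with $\eps(1)=1$ we put
\[
G_\eps(\Theta)=\sum_{m\ge1,\ (m,Q)=1}\eps(m)\,\Theta|T_-(m)\,e(m\omega/Q).
\]
The standard Gritsenko lift $G(\Theta)$ is the sum over $m\equiv1\bmod Q$. We write $\chi_{-3}$ and $\chi_{-4}$ for the odd characters modulo $3$ and $4$.

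\begin{thm*}
Let $\Theta$ be a pure theta block of index $L$, positive integral weight $k$ and $q$-order $v$.
\begin{enumerate}
\item $G(\Theta)$ is a Borcherds product if and only if $v=1/Q$. In this case
\[
G(\Theta)=B\Big(-\frac{\Theta|T_-(Q+1)}{\Theta}\Big).
\]
\item Suppose that $v=1-r_2/4-r_3/3$ with integers $r_2,r_3\ge0$, that is,
\[
v\in\Big\{1,\frac34,\frac23,\frac12,\frac5{12},\frac13,\frac14,\frac16\Big\}.
\]
Then $G_\eps(\Theta)$ is a Borcherds product for $\eps=\chi_{-3}^{r_3}$. It is given by \eqref{eq:product}.
\item For all other $v$, no $G_\eps(\Theta)$ is a Borcherds product, except possibly when $v=7/12$ and $(\rk L,k)$ is one of $(1,1)$, $(1,2)$, $(1,3)$, $(2,1)$.
\end{enumerate}
\end{thm*}

Thus the theta block conjecture extends to exactly the eight $q$-orders in (2). We have not been able to decide every individual block in the four cases excluded in (3). For root systems no case remains open.

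\begin{cor*}[Corollary \ref{cor:roots}]
Let $R$ be a root system of even rank. Some $G_\eps(\vartheta_R)$ is a Borcherds product if and only if $R$ is one of the following $17$ root systems.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
q\text{-order}&\text{root systems}&\text{lift}\\ \hline
1&A_4,\ A_1\oplus B_3,\ A_1\oplus C_3,\ B_2\oplus G_2,&G\\
&3A_2,\ 3A_1\oplus A_3,\ 2A_1\oplus A_2\oplus B_2,\ 8A_1&\\
1/2&4A_1&G\\
1/3&A_2&G\\
1/4&2A_1&G\\ \hline
3/4&6A_1,\ A_1\oplus A_3,\ A_2\oplus B_2&G_\eps,\ \eps=1\\
2/3&2A_2,\ 2A_1\oplus B_2&G_\eps,\ \eps=\chi_{-3}\\
5/12&B_2&G_\eps,\ \eps=\chi_{-3}
\end{array}
\]
\end{cor*}

Several of the identities in (1) with $Q>1$ are known. Gritsenko and Nikulin \cite{GN} found those with $N=1$. For $4A_1$, $2A_1$ and $A_2$ see \cite{Gri,GSZ,SWW1}. To our knowledge, the general cases $(Q,N)=(2,5),(3,2),(3,3)$, the identities of $q$-order $3/4$, $2/3$ and $5/12$, and the converse statements for non-trivial characters are new. Sun, Wang and Williams \cite{SWW1,SWW2} classified the Borcherds products of singular weight on lattices $2U\oplus L$ by their expansions at the standard cusp. We impose no such splitting, which leaves room for the last six root systems in the table.

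The identities in (1) are proved by a symmetry argument that goes back to Aoki \cite{Aoki}. Those in (2) come from the theorem of Wang and Williams, by placing some of the variables at all points of order $2$ or $3$. For the converse we compare the Newton polygons of the sum and the product, using the first two Taylor coefficients at $\z=0$.

Sections \ref{sec:Jacobi} and \ref{sec:OAF} contain the background on Jacobi forms and on the two lifts. The identities are established in Sections \ref{sec:unit} and \ref{sec:torsion}. In Section \ref{sec:Newton} we restrict the $q$-order of an arbitrary Jacobi form whose lift is a Borcherds product. Section \ref{sec:proof} combines these results.

\section{Jacobi forms with character}\label{sec:Jacobi}
We use the notation of \cite[Section 2]{DW} for Jacobi forms of lattice index. Such a form is called weak if it involves no negative powers of $q$. We denote the multiplier system of $\eta$ by $\nu_\eta$ and the maximal even sublattice of $L$ by $L_{\rm ev}$. Laurent polynomials in the monomials $\zeta^\ell=e((\ell,\z))$ may have any exponents $\ell\in\Q\otimes L$.

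Let $\varphi$ be a weak Jacobi form of integral weight $k$, index $L$ and character $\nu_\eta^D$, with $D$ even. The order $Q$ of this character divides $12$. Put $\chi=\chi_{-4}$ if $4\mid Q$ and $\chi=1$ otherwise. For $m$ coprime to $Q$ let
\begin{equation}\label{eq:Hecke}
\varphi|T_-(m)(\tau,\z)=\frac1m\sum_{ad=m}\chi(a)a^k\sum_{b\bmod d}\varphi\Big(\frac{a\tau+b}{d},a\z\Big),
\end{equation}
where $a,d>0$ and $b$ runs through any set of representatives divisible by $Q$. This is a weak Jacobi form of weight $k$, character $\nu_\eta^{Dm}$ and index $L_{\rm ev}(m)$. If $m$ is odd, it has index $L(m)$ (see \cite{GN,CG}).

Put $\theta=\vartheta/\eta^3=2\pi iz+O(z^3)$ and
\[
\Theta_{D,N}(\tau,z_1,\dots,z_N)=\eta(\tau)^D\prod_{j=1}^N\theta(\tau,z_j).
\]
Every pure theta block is the pullback of some $\Theta_{D,N}$ along the isometric embedding $L\to\Z^N$ given by the $\ell_j$. Each summand of $\Theta_{D,N}|T_-(m)$ vanishes for $z_j\in\Z\tau+\Z$. Hence $(\Theta_{D,N}|T_-(m))/\Theta_{D,N}$ is holomorphic on $\HH\times\C^N$.

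\section{Additive and multiplicative lifts}\label{sec:OAF}
Let $\varphi$ be as above, with $k\ge1$ and positive $q$-order. We use the coordinates $(\tau,\z,\omega)$ on the tube domain of the quadratic space $V=\Q\otimes(2U\oplus L(-Q))$ and write
\[
s=e(\omega),\qquad x=q^{1/Q},\qquad y=s^{1/Q}.
\]
If $\varphi=\sum c(n,\ell)x^n\zeta^\ell$, then
\begin{equation}\label{eq:lift}
G_\eps(\varphi)=\sum_{(m,Q)=1}\eps(m)\,\varphi|T_-(m)\,y^m
=\sum_{n,\ell,m}\eps(m)\sum_{a\mid(n,m)}\chi(a)a^{k-1}c\Big(\frac{nm}{a^2},\frac\ell a\Big)x^n\zeta^\ell y^m.
\end{equation}
Here and below $\eps(m)=0$ if $(m,Q)>1$. For a holomorphic Jacobi form $\varphi$ this is a holomorphic orthogonal modular form \cite{GN,CG}. We only use it as a Fourier-Jacobi series.

\begin{definition}
A Fourier-Jacobi series is a \emph{Borcherds product} if, up to a non-zero constant, it is the expansion of one of the meromorphic modular forms of \cite[Theorem 13.3]{Bor}. The underlying even lattice may be any lattice in $V$, after rescaling the quadratic form by a positive rational number.
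\end{definition}

The divisor of such a form is supported on rational quadratic divisors. In each Weyl chamber the form is a monomial times a product of factors $(1-\rho q^a\zeta^\ell s^b)^f$. Here $\rho$ runs through finitely many roots of unity, $(a,\ell,b)$ runs through the positive vectors of a lattice, and $f$ is a Fourier coefficient of the input whose index is proportional to the norm of $(a,\ell,b)$. In particular, these norms are bounded below.

A special case is the following (see \cite[Theorem 4.2]{Gri}). Let $\psi=\sum f(n,\ell)q^n\zeta^\ell$ be a weak Jacobi form of weight $0$ and trivial character for an even lattice, with integral coefficients. Then
\begin{equation}\label{eq:B}
B(\psi)=\Theta_\psi s^C\exp\Big(-\sum_{m\ge1}\psi|T_-(m)s^m\Big)=\Theta_\psi s^C\prod_{m\ge1,\,n\ge0,\,\ell}(1-q^n\zeta^\ell s^m)^{f(nm,\ell)}
\end{equation}
is a Borcherds product, where $\Theta_\psi=\eta^{f(0,0)}\prod_{\ell>0}(\vartheta(\tau,(\ell,\z))/\eta)^{f(0,\ell)}$ and $C$ is the $q$-order of $\Theta_\psi$. We need two more results.

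\begin{thm}[{\cite[Theorem 1.3]{WW}}]\label{thm:WW}
Let $1\le N\le11$ and $\psi_N=-(\Theta_{24,N}|T_-(2))/\Theta_{24,N}$. Then $G(\Theta_{24,N})=B(\psi_N)$.
\end{thm}

\begin{thm}[\cite{Ma}]\label{thm:Ma}
Let $\Psi$ be a Borcherds product and let $M$ be a primitive sublattice of signature $(2,n)$, $n\ge3$, whose symmetric domain does not lie in the divisor of $\Psi$. Then the restriction of $\Psi$ to this domain is, up to a constant, a Borcherds product for $M$.
\end{thm}

\section{Theta blocks of $q$-order $1/Q$}\label{sec:unit}

\begin{prp}\label{prp:unit}
Let $Q\in\{2,3,4,6\}$, $1\le N<12/Q$ and $\Theta=\Theta_{24/Q,N}$. Then $G(\Theta)=B(\psi)$, where $\psi=-(\Theta|T_-(Q+1))/\Theta$.
\end{prp}
\begin{proof}
Write $\zeta_j=e(z_j)$ and $P=\prod_j(\zeta_j^{1/2}-\zeta_j^{-1/2})$. The form $\psi=\sum f(n,\ell)q^n\zeta^\ell$ is weak of weight $0$, with trivial character and integral coefficients. The coefficient of $x$ in $\Theta|T_-(Q+1)$ is the coefficient of $x^{Q+1}$ in $\Theta$. Therefore $\psi=2k+\sum_j(\zeta_j+\zeta_j^{-1})+O(q)$, so that $\Theta_\psi=\Theta$ and
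\begin{equation}\label{eq:sym}
B(\psi)=Pxy\prod_{\substack{n,m\ge0\\(n,m)\ne(0,0)}}\prod_\ell(1-q^n\zeta^\ell s^m)^{f(nm,\ell)}.
\end{equation}
By \eqref{eq:lift} and \eqref{eq:sym}, the power series
\[
H=G(\Theta)/B(\psi)-1=\sum_{r\ge1}\xi_r(\tau,\z)s^r
\]
is symmetric in $q$ and $s$. By \eqref{eq:B}, $\xi_r$ is a weak Jacobi form of weight $0$ and index $\Z^N_{\rm ev}(Qr)$, invariant under signed permutations of the $z_j$. Suppose that $H\ne0$ and let $r$ be minimal with $\xi_r\neq0$. The symmetry gives $\xi_r=O(q^r)$. Hence $\xi=\xi_r/\eta^{24r}$ is a non-zero weak Jacobi form of weight $-12r$.

Let $Q$ be even. Then $\xi$ has index $\Z^N(Qr)$, so as a function of $z_N$ it has $Qr$ zeros modulo $\Z\tau+\Z$. Its first non-zero Taylor coefficient in $z_N$ is therefore a weak Jacobi form in the other variables, of weight at most $-12r+Qr$. After $N$ such steps we obtain a non-zero modular form of weight at most $(NQ-12)r<0$, a contradiction.

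Let $Q=3$. We may assume $N=3$, since dividing by $z_N$ and letting $z_N\to0$ turns the identity for $N$ into the identity for $N-1$. We have $\Z^3_{\rm ev}=A_3$. By \cite{Wir}, the Weyl invariant weak Jacobi forms for $A_3$ form a polynomial ring over $\C[E_4,E_6]$ with generators of index $1$ and weights $0,-2,-3,-4$. The last generator is $\phi=\prod\theta(\tau,(z_1\pm z_2\pm z_3)/2)$. So $\xi$ is a multiple of $\phi^{3r}$, and the monomial $(qs\zeta_1^3)^r$ occurs in $H$.

Call a monomial $q^n\zeta^\ell s^m$ \emph{small} if the exponent $\ell_1$ of $\zeta_1$ satisfies $\ell_1<\frac32(n+m)$. Products of small monomials are small, and $(qs\zeta_1^3)^r$ is not. It thus suffices to show that the non-constant monomials of $G^*=G(\Theta)/(Pxy)$ and of $B(\psi)/(Pxy)$ are small.

If $x^n\zeta^\ell$ occurs in $\Theta=\eta^{-1}\prod_j\vartheta(\tau,z_j)$, then $\ell_1^2\le2n/3-5/12$. So if $x^n\zeta^\ell y^m$ occurs in $G(\Theta)$ and $(n,m)\ne(1,1)$, then $S=n+m\ge5$ and
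\[
\ell_1^2\le S^2/6-5/12<(S-1)^2/4.
\]
After division by $Pxy$, the total degree in $q,s$ is $(S-2)/3$ and the degree in $\zeta_1$ is less than $(S-2)/2$. This proves the claim for $G^*$.

Now consider the monomials $q^n\zeta^\ell s^m$ in \eqref{eq:sym}. Those with $nm=0$ have $\ell_1\le1$ and are small. The coefficient of $s$ in $\log G^*$ is $-\psi$, so those with $m=1$ or $n=1$ are small. Finally, the transformation law of $\psi$ under $z_1\mapsto z_1+2\tau$ allows us to change $\ell_1$ by $6$ while fixing $6nm-\ell_1^2$. As $\psi$ is weak, we get $\ell_1^2\le6nm+9$. This is less than $\frac94(n+m)^2$ for $n,m\ge2$.
\end{proof}

\section{Borcherds products related to torsion points}\label{sec:torsion}
For $\alpha,\beta\in\Q$ we consider the Klein form (cf.\ \cite{KL})
\[
\kl(\alpha,\beta)=e\big(\alpha(\alpha\tau+\beta)/2\big)\,\theta(\tau,\alpha\tau+\beta).
\]
It is odd in $(\alpha,\beta)$ and vanishes for $(\alpha,\beta)\in\Z^2$. For $\lambda,\mu\in\Z$ the elliptic transformation law of $\vartheta$ gives
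\begin{equation}\label{eq:Klein}
\kl(\alpha+\lambda,\beta+\mu)=(-1)^{\lambda+\mu+\lambda\mu}e\big((\alpha\mu-\beta\lambda)/2\big)\,\kl(\alpha,\beta).
\end{equation}
Up to sign, the points of order $2$ and $3$ in $(\Q/\Z)^2$ are represented by
\[
S_2=\{(\tfrac12,0),(0,\tfrac12),(\tfrac12,\tfrac12)\},\qquad
S_3=\{(\tfrac23,0),(0,\tfrac23),(\tfrac23,\tfrac23),(\tfrac23,-\tfrac23)\}.
\]
For $p=2,3$ we define
\[
K_p^{a,b,d}=\prod_{(\alpha,\beta)\in S_p}\kl(d\alpha,a\beta-b\alpha),\qquad K_p=K_p^{1,0,1}.
\]
By the product formula for $\vartheta$, the functions $K_2$ and $K_3$ are non-zero multiples of $\eta^{-6}$ and $\eta^{-8}$.

\begin{lem}\label{lem:Klein}
Let $m=ad$. If $p\mid m$, then $K_p^{a,b,d}=0$. If $p\nmid m$, then
\[
K_2^{a,b,d}=\chi_{-4}(a)\,e\Big(\frac{1-m}8\Big)K_2\quad\text{for }8\mid b,\qquad
K_3^{a,b,d}=\chi_{-3}(m)K_3\quad\text{for }9\mid b.
\]
\end{lem}
\begin{proof}
If $p\mid m$, the map $(\alpha,\beta)\mapsto(d\alpha,a\beta-b\alpha)$ is singular modulo $p$ and sends a point of $S_p$ into $\Z^2$. In the other cases \eqref{eq:Klein} allows us to assume $b=0$.

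For $p=2$ write $d=1+2\lambda$ and $a=1+2\mu$. The three factors are multiplied by $(-1)^\lambda$, $(-1)^\mu$ and $(-1)^{\lambda+\mu+\lambda\mu}i^{\mu-\lambda}$. The product of these numbers is $(-1)^\mu(-i)^{(m-1)/2}$.

For $p=3$ we reduce $d$ and $a$ to $\chi_{-3}(d)$ and $\chi_{-3}(a)$ using \eqref{eq:Klein}. The first two factors do not change, and the last two acquire mutually inverse constants. Since $\kl$ is odd, the result is $\chi_{-3}(d)\chi_{-3}(a)K_3$.
\end{proof}

Let $D=24-6r_2-8r_3$ and $1\le N<D/2$. Then $N'=N+3r_2+4r_3\le11$. Let $\alpha,\beta\in\Q^{N'-N}$ be vectors whose pairs of coordinates $(\alpha_i,\beta_i)$ run $r_2$ times through $S_2$ and $r_3$ times through $S_3$. We denote the Fourier coefficients of $\psi_{N'}$ by $f(n,\ell,\ell')$, where $\ell\in\Q^N$ and $\ell'\in\Q^{N'-N}$.

\begin{prp}\label{prp:torsion}
Let $\eps=\chi_{-3}^{r_3}$. Then
\begin{equation}\label{eq:product}
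G_\eps(\Theta_{D,N})=\Theta_{D,N}\,y\prod_{\substack{m\ge1,\,n\ge0\\ \ell,\ell'}}
\Big(1-i^{r_2m}e((\ell',\beta))\,q^{n+(\ell',\alpha)+m(\alpha,\alpha)/2}\zeta^\ell y^m\Big)^{f(nm,\ell,\ell')}.
\end{equation}
For every pure theta block $\Theta$ pulled back from $\Theta_{D,N}$, the lift $G_\eps(\Theta)$ is a Borcherds product.
\end{prp}
\begin{proof}
We have $r_2\le3$ and $r_3\le2$. Hence $p\mid Q$ if and only if $r_p>0$, and $4\mid Q$ if and only if $r_2$ is odd. The blocks $\Theta_{D,N}$ and $\Theta_{24,N'}$ have the same weight. In the identity $G(\Theta_{24,N'})=B(\psi_{N'})$ of Theorem \ref{thm:WW} we substitute
\begin{equation}\label{eq:subst}
(z_{N+1},\dots,z_{N'})=w=\alpha\tau+\beta,\qquad s\mapsto i^{r_2}q^{(\alpha,\alpha)/2}y=e\big(r_2/8+(\alpha,w)/2\big)\,y.
\end{equation}
Let $m=ad$ and $\tau'=(a\tau+b)/d$. Since $aw=d\alpha\tau'+a\beta-b\alpha$, the term $\Theta_{24,N'}(\tau',a\z,aw)s^m$ becomes
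\[
\Theta_{24,N}(\tau',a\z)\,\big(e(m/8)K_2^{a,b,d}(\tau')\big)^{r_2}\,K_3^{a,b,d}(\tau')^{r_3}\,y^m.
\]
By Lemma \ref{lem:Klein} it vanishes if $(m,Q)>1$. If $(m,Q)=1$, we choose the representatives $b$ divisible by $8$ if $r_2>0$ and by $9$ if $r_3>0$. The term then equals
\[
c\,\chi(a)\eps(m)\,\Theta_{D,N}(\tau',a\z)\,y^m,
\]
where $c\ne0$ depends only on $r_2$ and $r_3$. So $G(\Theta_{24,N'})$ becomes $c\,G_\eps(\Theta_{D,N})$, and \eqref{eq:B} gives \eqref{eq:product}.

The substitution \eqref{eq:subst} and the condition $\z\in\C\otimes L$ are given by rational affine equations on the tube domain. They therefore cut out the symmetric domain of a primitive sublattice of signature $(2,2+\rk L)$. Near the cusp the divisor of $B(\psi_{N'})$ is given by $z_j\in\Z\tau+\Z$, so it does not contain this domain. Now Theorem \ref{thm:Ma} applies.
\end{proof}

\section{Restrictions on the $q$-order}\label{sec:Newton}
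Most of this section is devoted to the following statement, in which $\varphi$ need not be a theta block.

\begin{prp}\label{prp:order}
Let $\varphi$ be a weak Jacobi form of positive integral weight and $q$-order $v=n_0/Q>0$. If $G_\eps(\varphi)$ is a Borcherds product, then $|\eps(n_0)|=1$, and either $n_0=1$ or $v\in\{\frac23,\frac34,\frac5{12},\frac7{12}\}$.
\end{prp}

We start with the shape of a Borcherds product near the cusp.

\begin{lem}\label{lem:factor}
Let $X$ be a positive rational power of $q$. Let $F$ be a Borcherds product which is a power series in $X$ and $y$, and whose first Fourier-Jacobi term is $(C(\z)X^{n_0}+\cdots)y$ with $C\ne0$. Then
\begin{equation}\label{eq:factor}
F=C(\z)X^{n_0}y\,W\prod_{i}(1-\rho_i\zeta^{\lambda_i}X^{-h_i}y).
\end{equation}
Here the product is finite, the $\rho_i$ are roots of unity, and the $h_i$ are positive rationals with $\sum h_i\le n_0$. The factor $W$ is a power series in fractional powers of $X$ and $y$, with Laurent polynomial coefficients and constant term $1$.
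\end{lem}
\begin{proof}
We use a Weyl chamber containing points with $\im\omega\gg\im\tau\gg|\im\z|$. The factors $(1-\rho q^a\zeta^\ell s^b)^f$ with $a=b=0$ and the leading monomial give $C(\z)X^{n_0}y$. The other factors with $a,b\ge0$ give $W$. The remaining ones have $a<0<b$. There are finitely many of them, because the norms are bounded below.

We split these into binomials $1-\rho\zeta^\lambda X^{-h}y^{1/M}$ with a common $M$ and collect equal binomials. Up to monomials, they are non-associated primes in a power series ring over a field in $X^{1/M'}$ and $y^{1/M}$, for suitable $M'$. Since $F$ lies in this ring, their exponents are non-negative. Since $F$ is invariant under $y^{1/M}\mapsto e(1/M)y^{1/M}$, they combine to factors linear in $y$. The exponent of the prime $X^{1/M'}$ is also non-negative, which gives $\sum h_i\le n_0$.
\end{proof}

Put $D=24v$ and define $p_j$ by $\prod_{n\ge1}(1-q^n)^D=\sum p_jq^j$. We set $p_j=0$ for $j\notin\Z_{\ge0}$. Logarithmic differentiation gives
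\begin{equation}\label{eq:rec}
jp_j=-D\sum_{i=1}^j\sigma(i)p_{j-i},
\end{equation}
where $\sigma$ is the sum of divisors. In particular,
\begin{equation}\label{eq:values}
p_1=-D,\qquad p_2=\frac{D(D-3)}2,\qquad p_5=-\frac{D(D-3)(D-6)(D^2-21D+8)}{120}.
\end{equation}
The first part of the next lemma is a weak form of an estimate of Heim and Neuhauser \cite{HN}.

\begin{lem}\label{lem:nonzero}
Let $j\in\Z_{\geq0}$. If $p_j=0$, then $D<16j$ and $D$ divides $(j-1)!\,\sigma(j)$.
\end{lem}
\begin{proof}
We have $\sum_{i\ge2}\sigma(i)8^{1-i}\le(8/7)^3-1<1/2$. If $D\ge16j$, then \eqref{eq:rec} and induction give $|p_i|\ge8|p_{i-1}|$ for $1\le i\le j$. For the second claim, \eqref{eq:rec} shows that $j!\,p_j/D$ is an integral polynomial in $D$ with constant term $-(j-1)!\,\sigma(j)$.
\end{proof}

From now on let $F=G_\eps(\varphi)$ be as in Proposition \ref{prp:order}. We apply Lemma \ref{lem:factor} with $X=x$, and we let $F_0$ be the value of $F/C$ at $\z=0$. Its Newton polygon is the convex hull of the quadrants $(n,m)+\R_{\ge0}^2$ for which $x^ny^m$ occurs in $F_0$. We fix $\xi\in\R\otimes L$ lying on no rational hyperplane, and define
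\[
A(n,m)=\sum_{a\mid(n,m)}\chi(a)a^{D/2-1}p_{(nm/a^2-n_0)/Q}.
\]
If $nm=n_0+Qj$, then $A(n,m)=p_j$ provided that $nm<a^2n_0$ for all common divisors $a>1$ of $n$ and $m$. This holds if $nm<4n_0$, if $m=Q+1$ and $n<n_0$, if $(n,m)=1$, and if $n=m$ is prime and $n_0>1$. Every value of $A$ computed below falls under one of these cases.

\begin{lem}\label{lem:polygon}
There is a constant $\kappa\ne0$ such that on the line $\z=z\xi$ we have
\begin{equation}\label{eq:Taylor}
F/C=\sum_{n,m}\eps(m)A(n,m)\big(1+\kappa(nm-n_0)z^2\big)x^ny^m+O(z^4).
\end{equation}
The Newton polygon of $F_0$ is symmetric in $n$ and $m$, and each vertex satisfies $nm=n_0$ and $|\eps(m)|=1$. If all $h_i$ equal $1$, then $\rho_i^Q=1$ for all $i$.
\end{lem}
\begin{proof}
We have $\varphi=Cx^{n_0}W|_{y=0}$. The factors of $W|_{y=0}$ involve only finitely many $\ell$ and $f$, so at $\z=0$ this product converges on $\HH$ and has no zeros. The first non-zero Taylor coefficient of $\varphi(\tau,z\xi)$ is thus a modular form of $q$-order $v$ without zeros, hence a multiple of $\eta^D$. All Taylor coefficients of $\varphi(\tau,z\xi)\exp(\pi^2(\xi,\xi)E_2z^2/6)$ are modular forms divisible by $\eta^D$. Since $\SL_2(\Z)$ has no modular forms of weight $1$, $2$ or $3$, we obtain
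\[
\varphi(\tau,z\xi)=c\,z^{D/2-k}\eta^D\Big(1-\frac{\pi^2}6(\xi,\xi)E_2z^2+O(z^4)\Big).
\]
Now $n_0E_2\eta^D=x\frac{d}{dx}\eta^D$, and \eqref{eq:Taylor} follows from \eqref{eq:lift}.

By \eqref{eq:factor}, the coefficient of $F/C$ at a vertex is a root of unity times $e((\lambda,\xi)z)$ for some $\lambda$. As \eqref{eq:Taylor} has no linear term in $z$, this coefficient is constant. Hence $nm=n_0$ and $|\eps(m)|=1$.

Consider the part of $F_0$ with $m$ in a fixed class modulo $Q$. Its coefficients with respect to $y$ are multiples of the cusp forms $\eta^D|T_-(m)$, which have weight $D/2$ and a common character. Since $A$ is symmetric, the same holds with respect to $x$. So $F_0$ is a finite sum of products $g(\tau)g'(\omega)$ of cusp forms with character. The translation $\tau\mapsto\tau+1$ generates the abelianization of $\SL_2(\Z)$. It follows that
\[
\prod_{a,b\bmod Q}F_0(\tau+a,\omega+b)=(\eta(\tau)\eta(\omega))^{DQ^2}\Phi(J(\tau),J(\omega)),
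\]
where $\Phi$ is a polynomial and $J$ is the modular invariant.

Locally, $F$ is a unit times a product of powers of equations of rational quadratic divisors. Its leading coefficient in $z$ is a multiple of $F_0$. So the zero set of $F_0$ is a union of curves $\omega=\gamma\tau$ with $\gamma\in\operatorname{GL}_2^+(\Q)$. Therefore $\Phi$ is a constant times a product of modular polynomials $\Phi_n$. These are symmetric up to sign, and the Newton polygon of the left hand side is $Q^2$ times that of $F_0$. This proves the symmetry.

Finally, $\Phi_n(J(\tau),J(\omega))$ vanishes on $s=q^n$. If all $h_i$ equal $1$, then only $\Phi_1$ occurs. Up to a unit and a monomial, $J(\tau)-J(\omega)$ equals $x^Q-y^Q$, so $\rho_i^Q=1$.
\end{proof}

In particular $(1,n_0)$ is a vertex and $|\eps(n_0)|=1$. We assume from now on that $n_0>1$.

\begin{lem}\label{lem:slope}
The only vertices are $(n_0,1)$ and $(1,n_0)$. Hence all $h_i$ equal $1$.
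\end{lem}
\begin{proof}
Let $(h,\mu)$ be the vertex next to $(n_0,1)$, so that $n_0=h\mu$, and suppose that $h>1$. By symmetry $h\ge\mu>1$, and both numbers are coprime to $Q$. The edge between the two vertices lies on the line $n+hm=n_0+h$. If $nm=n_0+Qj$, then
\begin{equation}\label{eq:level}
m(n+hm-n_0-h)=Qj+h(m-1)(m-\mu).
\end{equation}

We first show that $\eps(m)=0$ for $1<m<\mu$. Let such an $m$ be coprime to $Q$, and choose $0\le j<m$ with $n_0+Qj=nm$ for an integer $n$. Since $D\ge2\mu^2\ge16(\mu-2)\ge16j$, Lemma \ref{lem:nonzero} gives $A(n,m)=p_j\ne0$. If $Q$ is odd, then $\mu>Q$. If $Q$ is even, then $\mu>Q/2$ and $\mu-m\ge2$. In both cases $Q<h(\mu-m)$, so \eqref{eq:level} is negative. Thus $(n,m)$ lies outside the polygon and $\eps(m)=0$.

The terms of $F/C$ on the edge are therefore $x^{n_0}y+\eps(\mu)x^hy^\mu$, independently of $\z$. By \eqref{eq:factor}, $F$ vanishes identically on $y=\rho x^h$ for a constant $\rho$ with $\eps(\mu)\rho^{\mu-1}=-1$. We substitute this into \eqref{eq:Taylor} and take the coefficient of $x^{n_0+h+Q}$. By \eqref{eq:level}, a given $m$ contributes with
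\[
j=m-h(m-1)(m-\mu)/Q.
\]
For $m=1$ and $m=\mu$ this is $j=m$. An index $m>\mu$ coprime to $Q$ can contribute only if $h(m-\mu)\le Qm/(m-1)$. This leaves
\[
(Q,h,\mu,m)=(3,2,2,4),\quad(12,7,5,7),\quad(12,5,5,7),
\]
with $D=32,70,50$ and $j=j'=0,0,2$ respectively. Let $b$ be the contribution of this third index at $z=0$, and let $b=j'=0$ if there is none. The coefficients of $z^0$ and $z^2$ give
\[
p_1-p_\mu+b=0,\qquad p_1-\mu p_\mu+j'b=0.
\]
If $b=0$, then $p_1=0$, which is false. In the three remaining cases $(1-j')p_1=(\mu-j')p_\mu$, so $|p_\mu|<D$. This contradicts \eqref{eq:values}.
\end{proof}

The terms of lowest total degree in $F/C$ on the line $\z=z\xi$ are now $x^{n_0}y\,E(y/x,z)$, where
\[
E(t,z)=\prod_{i=1}^{d}\big(1-\rho_ie((\lambda_i,\xi)z)\,t\big),\qquad d=n_0-1.
\]
The roots of $E(t)=E(t,0)=\sum_r\eps(r+1)A(n_0-r,r+1)t^r$ are $Q$-th roots of unity.

\begin{lem}\label{lem:edge}
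Suppose that $v\ne\frac23,\frac5{12}$. Then $E(t)$ has the form $(1-t^Q)^u$ if $4\nmid Q$, and the form $(1-t^{Q/2})^{u_1}(1+t^{Q/2})^{u_2}$ if $4\mid Q$.
\end{lem}
\begin{proof}
If $Q$ is even, then $E$ is an even polynomial. This settles $Q=1,2,4$. Let $3\mid Q$ and write $E=P_1P_2$, where $P_1$ is the largest factor that is a polynomial in $t^3$ and $P_1(0)=1$. Then $P_1$ has the asserted form.

Like $E$, the polynomial $P_2$ has no exponents congruent to $2$ modulo $3$. If it vanished at two of the three cube roots of some number, it would vanish at all three. So it vanishes at no more than one of them. In what follows $\rho^3=\rho'^3=1$.
\begin{itemize}
\item For $Q=3$ we get $P_2=(1-\rho t)^c$, and the coefficient of $t^2$ gives $c\le1$.
\item For $Q=6$ we get $P_2=(1-\rho t^2)^c$, and the coefficient of $t^2$ gives $c=0$.
\item For $Q=12$ we get $P_2=(1-\rho t^2)^c(1+\rho't^2)^{c'}$. The coefficient of $t^2$ gives $P_2=(1-\rho^2t^4)^c$, and that of $t^8$ gives $c\le1$.
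\end{itemize}
It remains to exclude $P_2=1-\rho t^{Q/3}$ for $Q=3,12$. If $P_1=1$, then $v$ is $2/3$ or $5/12$. Otherwise we can choose a root $t_0$ of $P_1$ with $P_2(t_0)\ne0$. Let $c\ge1$ be its multiplicity and put $H(w,z)=e^{-dw/2}E(t_0e^w,z)$ and $H_0(w)=H(w,0)$. The coefficient of $t^r$ in $E$ has $nm-n_0=r(d-r)$, so \eqref{eq:Taylor} gives
\[
H/H_0=1+\kappa z^2\big(d^2/4-H_0''/H_0\big)+O(z^4).
\]
On the other hand, near $w=z=0$ the function $H/H_0$ is a holomorphic unit times $\prod_{i=1}^c(1+\gamma_iz/w)$ with constants $\gamma_i$. As there is no linear term in $z$, neither of these two factors has one. Hence the coefficient of $z^2$ has no residue at $w=0$. Writing $H_0=w^cg(w)$, this says that $g'(0)=0$.

However, $P_1$ contributes an even function to $g$, and $P_2$ contributes $e^{-Qw/6}-\rho''e^{Qw/6}$, where $\rho''=\rho t_0^{Q/3}$ is a cube root of unity. The derivative of the latter at $0$ is $-Q(1+\rho'')/6\ne0$. This is a contradiction.
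\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:order}]
Suppose that $n_0>1$ and $v\notin\{\frac23,\frac34,\frac5{12},\frac7{12}\}$. By Lemma \ref{lem:edge} we have $n_0\ge Q+1$. The coefficient of $t^Q$ in $E$ is
\[
K=A(n_0-Q,Q+1)=p_{n_0-Q-1}.
\]
Since $n_0\mid D$, the recursion \eqref{eq:rec} shows that $n_0\mid(Q+1)K$.

If $4\nmid Q$, then $K=-u$ is coprime to $n_0=1+Qu$. So $n_0=Q+1$ and $K=-1$, contradicting $p_0=1$. Hence $Q\in\{4,12\}$ and $n_0=1+uQ/2$ with $u=u_1+u_2\ge2$.

Suppose $u\ge3$ and write $n_0=i(Q+1)+j$ with $0\le j\le Q$. We claim that $p_j=0$. If $u=3,4$, then $i=1$, the number $n_0$ is coprime to $Q+1$, and $|K|\le\binom u2<n_0$. So $p_j=K=0$. If $u\ge5$, then $i\ge2$, the point $(n_0-iQ,Q+1)$ lies outside the polygon, and its coefficient is $p_j$. This proves the claim. The inequality $D<16j$ of Lemma \ref{lem:nonzero} leaves
\[
(D,j)=(54,4),\ (38,6),\ (50,12),\ (62,5),\ (74,11),\ (98,10),\ (122,9).
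\]
Only $(50,12)$ satisfies $D\mid(j-1)!\,\sigma(j)$. But $50\equiv-1\bmod17$, so in this case $p_{12}$ is congruent modulo $17$ to $77$, the number of partitions of $12$. Thus $p_{12}\ne0$.

Finally suppose $u=2$, so that $n_0=Q+1$ is prime. The series $F_0$ vanishes on $y=\rho x$ for some $\rho$ with $\rho^Q=1$. With $b=\eps(1+Q/2)\rho^{Q/2}$, the coefficients of $x^{Q+2}$ and $x^{2Q+2}$ give
\[
2+b\,p_{Q/4}=0,\qquad 2p_1+2b\,p_{1+3Q/4}+p_{Q+1}=0.
\]
Hence $p_{Q/4}(2p_1+p_{Q+1})=4p_{1+3Q/4}$. We divide by $D$ and reduce modulo $n_0$. We have $p_j/D\equiv-\sigma(j)/j$ for $1\le j\le Q$, and $p_{Q+1}\equiv-D/n_0$. For $Q=4$ we obtain $6\equiv-7\bmod5$, and for $Q=12$ we obtain $8/3\equiv-36/5\bmod13$. Both congruences are false.
\end{proof}

For the order $7/12$ we expand at a point of order $3$ instead of the origin. For a pure theta block with embedding $L\to\Z^N$, let $\mathcal C\subset\mathbb F_3^N$ be the reduction of $(\Q\otimes L)\cap\Z^N$ modulo $3$. This is a linear code of dimension $\rk L$.

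\begin{prp}\label{prp:712}
Let $\Theta$ be a pure theta block of $q$-order $7/12$. If $\mathcal C$ contains a word of Hamming weight $r\in\{1,2,3\}$, then no $G_\eps(\Theta)$ is a Borcherds product.
\end{prp}
\begin{proof}
Suppose that $G_\eps(\Theta)$ is a Borcherds product. Then $|\eps(7)|=1$ by Proposition \ref{prp:order}. Choose $\beta\in\Q\otimes L$ such that $3\beta\in\Z^N$ reduces to the given word. The substitution
\[
\z\mapsto\z+\beta\tau,\qquad y\mapsto q^{(\beta,\beta)/2}\zeta^\beta y
\]
is induced by an isometry of $V$, so it turns $G_\eps(\Theta)$ into another Borcherds product $F$. Put $\Theta[\beta]=q^{(\beta,\beta)/2}\zeta^\beta\Theta(\tau,\z+\beta\tau)$. If we take $36\mid b$ in \eqref{eq:Hecke}, the substitution replaces $\Theta(\frac{a\tau+b}d,a\z)$ by $\Theta[d\beta](\frac{a\tau+b}d,a\z)$.

Let $X=q^{1/36}$ and $n_1=21-4r$. Each $\Theta[d\beta]$ with $3\nmid d$ is a power series in $X$ of order $n_1$, so Lemma \ref{lem:factor} applies to $F$, with $n_1$ in place of $n_0$. For $\gamma\in\pm\frac13+\Z$ we have $q^{\gamma^2/2}\vartheta(\tau,\gamma\tau)=\pm\eta(\tau/3)$. Hence the value of $\Theta[d\beta]/C$ at $\z=0$ is $\pm g$, where
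\[
g=\eta(\tau/3)^r\eta(\tau)^{14-3r}=X^{n_1}\prod_{n\ge1}(1-X^{12n})^r(1-X^{36n})^{14-3r}=\sum_ng(n)X^n.
\]
It follows that the value of $F/C$ at $\z=0$ is
\[
F_0=g\,y+\eps(5)g_5\,y^5+\eps(7)g_7\,y^7+\cdots,\qquad g_7=\pm\sum_ng(7n)X^n+O(X^{7n_1}).
\]
The least multiple of $7$ in $n_1+12\Z_{\ge0}$ is $7(n_1-6)=n_1+12(7-2r)$. The corresponding coefficient of $g$ is $12$, $-6$ or $-3$ for $r=1$, $2$ or $3$.

The coefficient of $y^6$ in $\log(F_0/(X^{n_1}y))$ is $\eps(7)g_7/g$. So the coefficient of $X^{-6}y^6$ has absolute value at least $3$. By \eqref{eq:factor} the same coefficient equals $-\frac16\sum_{h_i=1}\rho_i^6$, which has absolute value at most $n_1/6<3$. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Note that $D=2(k+N)\ge4$, so $v\ne1/12$.

If $v=1/Q$, the identity in (1) is the pullback along $L\to\Z^N$ of Theorem \ref{thm:WW} or Proposition \ref{prp:unit}. Conversely, if $G(\Theta)$ is a Borcherds product, then $|\eps(n_0)|=1$ in Proposition \ref{prp:order} forces $n_0\equiv1\bmod Q$. None of the four exceptional orders has this property, so $n_0=1$.

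Part (2) is Proposition \ref{prp:torsion}.

In (3), Proposition \ref{prp:order} leaves only $v=7/12$, where $N=7-k\le6$. By Proposition \ref{prp:712}, the code $\mathcal C$ must have minimum distance at least $4$. By the Griesmer bound, such a ternary code has length at least $4$, $6$ or $7$ if its dimension is $1$, $2$ or at least $3$. This leaves the four listed pairs $(\rk L,k)$.
\end{proof}

\begin{cor}\label{cor:roots}
Let $R$ be a root system of even rank. Some $G_\eps(\vartheta_R)$ is a Borcherds product if and only if $R$ appears in the table in the introduction.
\end{cor}
\begin{proof}
For $\vartheta_R$ the number $D$ is $\rk(R)+|R|$. The irreducible root systems with $D\le24$ are $A_1$, $A_2$, $B_2$, $G_2$, $A_3$, $B_3$, $C_3$, $A_4$, with $D=3,8,10,14,15,21,21,24$. The table lists all sums with $D\in\{4,6,8,10,12,16,18,24\}$.

It remains to exclude $D=14$, that is, $2A_1\oplus A_2$ and $G_2$. The first has rank $4$ and is covered by part (3) of the Main Theorem. The positive roots of $G_2$ give the linear forms $c,\ d,\ c+d,\ 2c+d,\ 3c+d,\ 3c+2d$. For $(c,d)=(1,0)$ they yield a word of weight $3$, so Proposition \ref{prp:712} applies.
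\end{proof}

\begin{remark}
For $R=6A_1$ the result says that
\[
\sum_{\substack{n,m\ge1,\ \ell\in\Z^6\\ \ell_1^2+\dots+\ell_6^2=2nm}}\chi_{-4}(\ell_1\cdots\ell_6)\Big(\sum_{a\mid(n,\ell,m)}\chi_{-4}(a)a^2\Big)q^{n/4}\zeta^{\ell/2}s^{m/4}
\]
is a Borcherds product of singular weight $3$. The subseries with $m\equiv1\bmod4$ is not. We do not claim that the products attached to the last six root systems are new as modular forms. They may be known products expanded at other cusps.
\end{remark}

\begin{remark}
Proposition \ref{prp:torsion} extends to some theta quotients. The vanishing of the terms with even $m$ needs only one copy of $S_2$. In each further copy we may replace $w_i$ by $w_i+u$ for a new variable $u$ and multiply $s$ by $e(u)$. Formula \eqref{eq:Klein} remains valid, and $K_2$ is multiplied by $\vartheta(\tau,2u)/2\vartheta(\tau,u)$. So for $r_2\ge2$ the lift $G_\eps$ of
\[
\Theta_{D,N}(\tau,\z)\prod_{i=1}^{r_2-1}\frac{\vartheta(\tau,2u_i)}{\vartheta(\tau,u_i)}
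\]
is a Borcherds product. The specializations of these quotients include the affine superdenominators of $\mathfrak{osp}_{1|4}$, $\mathfrak{osp}_{1|2}\oplus A_1$ and $\mathfrak{osp}_{1|2}\oplus A_1\oplus A_2$, which occur as leading coefficients of singular products in \cite{SWW2}.
\end{remark}

\begin{thebibliography}{SWW26}

\bibitem[Aok00]{Aoki}
H. Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000), 581--588.

\bibitem[Bor98]{Bor}
R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[CG13]{CG}
F. Cl\'ery and V. Gritsenko, \emph{Modular forms of orthogonal type and Jacobi theta-series}, Abh. Math. Semin. Univ. Hambg. \textbf{83} (2013), 187--217.

\bibitem[DW20]{DW}
M. Dittmann and H. Wang, \emph{Theta blocks related to root systems}, arXiv:2006.12967.

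\bibitem[GN98]{GN}
V. Gritsenko and V. V. Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras II}, Internat. J. Math. \textbf{9} (1998), 201--275.

\bibitem[GPY15]{GPY}
V. Gritsenko, C. Poor and D. S. Yuen, \emph{Borcherds products everywhere}, J. Number Theory \textbf{148} (2015), 164--195.

\bibitem[Gri18]{Gri}
V. Gritsenko, \emph{Reflective modular forms and applications}, Russian Math. Surveys \textbf{73} (2018), 797--864.

\bibitem[GSZ26]{GSZ}
V. Gritsenko, N.-P. Skoruppa and D. Zagier, \emph{Theta blocks}, J. Eur. Math. Soc. \textbf{28} (2026), 113--169.

\bibitem[HN20]{HN}
B. Heim and M. Neuhauser, \emph{The Dedekind eta function and D'Arcais-type polynomials}, Res. Math. Sci. \textbf{7} (2020).

\bibitem[KL81]{KL}
D. S. Kubert and S. Lang, \emph{Modular units}, Springer, New York, 1981.

\bibitem[Ma18]{Ma}
S. Ma, \emph{Quasi-pullback of Borcherds products}, arXiv:1801.08333.

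\bibitem[SWW23]{SWW1}
K. Sun, H. Wang and B. Williams, \emph{Hyperbolization of affine Lie algebras}, arXiv:2312.03234.

\bibitem[SWW26]{SWW2}
K. Sun, H. Wang and B. Williams, \emph{Singular automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem[Wir92]{Wir}
K. Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. \textbf{82} (1992), 293--354.

\bibitem[WW21]{WW}
H. Wang and B. Williams, \emph{Modular forms with poles on hyperplane arrangements}, arXiv:2112.06524.

\end{thebibliography}

\end{document}
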